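# On the equivalence of Yang–Baxter operators on finitely many strands

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $V$ be a complex vector space of dimension $N$. A *Yang–Baxter operator of rank* $N$ is a linear operator $R$ on $V\otimes V$ which solves the braid equation. It defines a representation $\rho_n^R$ of the positive braid monoid $B_n^+$ on each tensor power $V^{\otimes n}$. When $R$ is invertible, this representation extends to the braid group.

Two operators $R,S$ are *$m$-equivalent* if $\rho_n^R\cong\rho_n^S$ for all $n\le m$. They are *$\infty$-equivalent* if this holds for all $n$. Lechner, Pennig and Wood [8] classified the unitary involutive solutions up to $\infty$-equivalence, and Martin, Rowell and Torzewska [11] studied this relation in general.

To verify $\infty$-equivalence from the definition one needs infinitely many intertwiners. Martin and Rowell [10, §2.1] showed that no bound on the number of strands works for all ranks at once. They then asked whether for each $N$ there is a number $m(N)$ such that $m(N)$-equivalent operators of rank $N$ are $\infty$-equivalent. By applying the Hilbert basis theorem to the traces of braids, they proved this for operators all of whose representations $\rho_n$ are semisimple. Without semisimplicity their argument controls only the composition factors.

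The definitions in [10] are phrased for braid groups, but the question and the trace argument make sense for all solutions of the braid equation. We show that in this generality the answer is negative, already for idempotent operators of rank 4.

**Theorem 3.2.** *For each $N\ge4$ there is an affine line $\{R_\lambda\mid\lambda\in\mathbb C\}$ of idempotent Yang–Baxter operators of rank $N$ with the following properties. If $\lambda$ is not a nonnegative integer, then $R_\lambda$ is $\infty$-equivalent to $R_{-1}$. If $\lambda$ is a nonnegative integer, then $R_\lambda$ is $(\lambda+3)$-equivalent, but not $(\lambda+4)$-equivalent, to $R_{-1}$.*

So no bound exists even when one of the two operators is fixed, and an $\infty$-equivalence class need not be a constructible set. In slightly larger rank there is no algorithmic test of any kind.

**Theorem 3.3.** *For each $N\ge9$ there is an idempotent Yang–Baxter operator $S$ of rank $N$ with integer entries for which the following problem is undecidable: given an idempotent Yang–Baxter operator $R$ of rank $N$ with integer entries, determine whether $R$ is $\infty$-equivalent to $S$.*

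The operators in these theorems are singular. **We do not settle the question of [10] for invertible operators.** Our examples are limits of invertible solutions, and they show that a proof of the existence of $m(N)$ must use invertibility, which the trace argument does not.

In the invertible case we improve the lower bound of [10]. The family constructed there gives pairs that are $m$-equivalent but not $(m+1)$-equivalent in rank $(m+1)2^{m-1}$. Theorem 4.2 gives unitary pairs of this kind in rank $2m+2$. Thus the function $m(N)$ of the semisimple theorem grows at least linearly, where the bound from [10] is logarithmic.

The operators of section 2 sort tensor factors of two kinds and apply a matrix at each exchange. Without the matrices they belong to the idempotent braidings studied by Lebed [7], and they are degenerate forms of the Hecke sums of Gurevich [5] and Majid and Markl [9]. We show that their representations depend only on the ranks of products of the matrices, and that they detect a drop in any of these ranks. Section 3 combines this with Paterson's encoding of the Post correspondence problem [13]. A parameter which becomes visible only in high degree, and undecidability arising from it, are familiar for graded algebras from the work of Fröberg, Gulliksen and Löfwall [3] and of Anick [1].

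## 1. Preliminaries

All vector spaces are finite dimensional over $\mathbb C$. For an operator $R$ on $V\otimes V$ and $0<i<n$, let $R_i$ be the operator on $V^{\otimes n}$ which acts as $R$ on the factors $i,i+1$ and as the identity on the others. The *braid equation* is
$$R_1R_2R_1=R_2R_1R_2\quad\text{on }V^{\otimes3}.$$
If it holds, then $\rho_n^R$ sends the $i$th standard generator of $B_n^+$ to $R_i$.

The rank of a linear map $A$ in the usual sense will be written $\operatorname{rk}A$, to distinguish it from the rank $\dim V$ of a Yang–Baxter operator. If $\rho_n^R\cong\rho_n^S$, then $\operatorname{rk}\rho_n^R(a)=\operatorname{rk}\rho_n^S(a)$ for each element $a$ of the monoid algebra $\mathbb CB_n^+$.

We need one standard fact from linear algebra.

**Lemma 1.1.** *Let $A_1,\dots,A_l$ and $A'_1,\dots,A'_l$ be endomorphisms of a vector space $K$ such that*
$$\operatorname{rk}(A_iA_{i+1}\cdots A_j)=\operatorname{rk}(A'_iA'_{i+1}\cdots A'_j)\quad\text{for }1\le i\le j\le l.$$
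*Then there are $g_0,\dots,g_l\in GL(K)$ with $g_{j-1}A_j=A'_jg_j$ for $j=1,\dots,l$.*

*Proof.* The maps $A_j$ define a representation of the quiver $0\leftarrow1\leftarrow\cdots\leftarrow l$ with the space $K$ at each vertex. By Gabriel's theorem [4] it is a direct sum of interval representations. These have $\mathbb C$ at the vertices of an interval, identity maps inside the interval, and zero elsewhere.

For $0\le i\le j\le l$ put $r(i,j)=\operatorname{rk}(A_{i+1}\cdots A_j)$, so that $r(i,i)=\dim K$. Put $r(i,j)=0$ if $i<0$ or $j>l$. Then $r(i,j)$ counts the summands whose interval contains $[i,j]$. Hence $[i,j]$ occurs with multiplicity
$$r(i,j)-r(i-1,j)-r(i,j+1)+r(i-1,j+1).$$
These numbers are the same for the maps $A'_j$, so the two representations are isomorphic. ∎

## 2. The operator attached to a family of matrices

Let $\Sigma$ be a nonempty finite set, whose elements will be called *letters*, and let $U$ be the vector space with basis $\Sigma$. Let $K$ be a nonzero vector space and $M=(M_s)_{s\in\Sigma}$ a family of endomorphisms of $K$. For a word $w=s_1\cdots s_l$ of length $|w|=l$ put
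$$M_w=M_{s_1}\cdots M_{s_l}.$$
The empty word gives the identity.

Put $V=U\oplus K$. Define an operator $R_M$ on $V\otimes V$ by
$$R_M(s\otimes x)=M_sx\otimes s\quad\text{for }s\in\Sigma,\ x\in K,$$
$$R_M=\mathrm{Id}\quad\text{on }(U\otimes U)\oplus(K\otimes U)\oplus(K\otimes K).$$
Call a tensor in $V^{\otimes n}$ *elementary* if it is a product of $n$ factors, each of which is a letter or a vector of $K$. Such tensors span $V^{\otimes n}$.

**Lemma 2.1.** *$R_M$ is an idempotent Yang–Baxter operator of rank $|\Sigma|+\dim K$.*

*Proof.* Write $R=R_M$. The image of $R$ lies in the subspace on which $R$ is the identity, so $R^2=R$.

Consider the action of $R_i$ on an elementary tensor. It preserves the order of the letters among themselves, and the order of the vectors among themselves. When a vector passes a letter $s$ from right to left, it is multiplied by $M_s$. Hence the result of a sequence of such steps is determined by the initial tensor and the final positions of the vectors.

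On three factors, each of $R_1R_2R_1$ and $R_2R_1R_2$ moves all vectors to the left of all letters. The two products are therefore equal. ∎

We next split $V^{\otimes n}$ into invariant subspaces. Fix a word $w=s_1\cdots s_l$ and put $p=n-l\ge0$. Consider the span of the elementary tensors whose letters, read from left to right, spell $w$. In such a tensor let $j_a$ be the number of letters to the left of the $a$th vector. This vector occupies position $j_a+a$. The span is identified with
$$\bigoplus_{0\le j_1\le\dots\le j_p\le l}K^{\otimes p}.\tag{1}$$

Put $A_j=M_{s_j}$ and $j_0=0$. The $i$th generator of $B_n^+$ acts on the summand with index $(j_1,\dots,j_p)$ as follows.

* If there is an $a\ge1$ with $j_a+a=i+1$ and $j_a>j_{a-1}$, it applies $A_{j_a}$ to the $a$th tensor factor and replaces $j_a$ by $j_a-1$.
* Otherwise it acts as the identity.

This rule defines a $B_n^+$-module for any endomorphisms $A_1,\dots,A_l$ of $K$, as we see by applying Lemma 2.1 to a word with distinct letters. Denote this module by $E_p(A_1,\dots,A_l)$. Then
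$$\rho_n^{R_M}\cong\bigoplus_{l=0}^n\ \bigoplus_{s_1,\dots,s_l\in\Sigma}E_{n-l}(M_{s_1},\dots,M_{s_l}).\tag{2}$$
For $p=0$ the module is one-dimensional, and every generator acts as the identity.

**Lemma 2.2.** *Under the hypothesis of Lemma 1.1 we have $E_p(A_1,\dots,A_l)\cong E_p(A'_1,\dots,A'_l)$ for all $p$.*

*Proof.* Take $g_0,\dots,g_l$ from Lemma 1.1, and apply $g_{j_1}\otimes\cdots\otimes g_{j_p}$ to the summand of (1) with index $(j_1,\dots,j_p)$. This map is bijective. It intertwines the generators because $g_{j-1}A_j=A'_jg_j$. ∎

**Lemma 2.3.** *For $l\ge1$ we have $E_1(A_1,A_2,\dots,A_l)\cong E_1(0,A_2,\dots,A_l)$.*

*Proof.* For $x\in K$ and $0\le j\le l$ let $x^{(j)}$ denote $x$ placed in the summand with index $j$. Let $P_i$ and $P'_i$, $1\le i\le l$, be the actions of the generators in the two modules. Then
$$P_ix^{(i)}=(A_ix)^{(i-1)},\qquad P_ix^{(j)}=x^{(j)}\quad(j\ne i).$$
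The same formulas hold for $P'_i$, except that $P'_1x^{(1)}=0$. Define a bijective linear map $\psi$ by
$$\psi(x^{(0)})=x^{(0)},\qquad\psi(x^{(j)})=x^{(j)}+(A_1\cdots A_jx)^{(0)}\quad(j\ge1).$$

If $j\ne i$, then $\psi P_i$ and $P'_i\psi$ both send $x^{(j)}$ to $\psi(x^{(j)})$. If $j=i\ge2$, both send it to $(A_ix)^{(i-1)}+(A_1\cdots A_ix)^{(0)}$. If $j=i=1$, both send it to $(A_1x)^{(0)}$. Hence $\psi$ is an isomorphism of modules. ∎

In the rest of this section $M'$ is a second family with the same $\Sigma$ and $K$.

**Proposition 2.4.** *Let $n\ge2$. If $\operatorname{rk}M_w=\operatorname{rk}M'_w$ for all words $w$ with $|w|\le n-2$, then $\rho_n^{R_M}\cong\rho_n^{R_{M'}}$.*

*Proof.* Compare the summands of (2) which belong to the same word $s_1\cdots s_l$. For $l=n$ they coincide. For $l\le n-2$ they are isomorphic by Lemma 2.2.

Let $l=n-1$. By Lemma 2.3 we may replace the first operator by $0$ in both sequences. After this change, a product of consecutive operators either is zero in both sequences or corresponds to a word of length at most $n-2$. So Lemma 2.2 applies again. ∎

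The next lemma gives an invariant in the opposite direction.

**Lemma 2.5.** *Put $Q=\mathrm{Id}-R_M$. For $n\ge2$ the operator $Q_1Q_2\cdots Q_{n-1}$ on $V^{\otimes n}$ satisfies*
$$\operatorname{rk}(Q_1Q_2\cdots Q_{n-1})=|\Sigma|\sum_{|w|=n-2}\operatorname{rk}M_w.$$

*Proof.* The operator $Q$ vanishes on $U\otimes U$, $K\otimes U$ and $K\otimes K$, and
$$Q(s\otimes x)=s\otimes x-M_sx\otimes s.$$
In particular, $Q$ is injective on $U\otimes K$.

An elementary tensor is killed by $Q_{n-1}$ unless its last two factors are a letter and a vector, in this order. In that case $Q_{n-1}$ produces two terms. If $n>2$, the first term has a letter in position $n-1$ and is killed by $Q_{n-2}$. The second term is also killed by $Q_{n-2}$ unless it has a letter in position $n-2$.

Continuing in this way, we find that $Q_1\cdots Q_{n-1}$ kills all elementary tensors outside $U^{\otimes(n-1)}\otimes K$. It sends $s_1\otimes\cdots\otimes s_{n-1}\otimes x$ to
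$$(-1)^{n-2}\,Q\bigl(s_1\otimes M_{s_2}\cdots M_{s_{n-1}}x\bigr)\otimes s_2\otimes\cdots\otimes s_{n-1}.$$
For fixed letters these images form a space of dimension $\operatorname{rk}(M_{s_2}\cdots M_{s_{n-1}})$. Different words give subspaces of different summands of (2). Summing over the words proves the formula. ∎

**Corollary 2.6.** *Suppose that $\operatorname{rk}M_w\le\operatorname{rk}M'_w$ for all words $w$, and let $m\ge2$. Then $R_M$ and $R_{M'}$ are $m$-equivalent if and only if $\operatorname{rk}M_w=\operatorname{rk}M'_w$ for all $w$ with $|w|\le m-2$.*

*Proof.* Sufficiency follows from Proposition 2.4. Conversely, $Q_1\cdots Q_{n-1}$ is the image of a fixed element of $\mathbb CB_n^+$. So $m$-equivalence and Lemma 2.5 give
$$\sum_{|w|=l}\operatorname{rk}M_w=\sum_{|w|=l}\operatorname{rk}M'_w\quad\text{for }l\le m-2.$$
By the hypothesis the two sums then agree term by term. ∎

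**Remark.** The characters of $\rho_n^{R_M}$ do not depend on $M$. Indeed, a positive braid either maps a summand of (1) into a summand with a different index or acts on it as the identity, and which case occurs is independent of $M$. The differences detected by Corollary 2.6 are therefore invisible in the composition factors.

Each $R_M$ is also a limit of invertible solutions. For small $z\ne0$ put $M_s(z)=M_s+z\,\mathrm{Id}$ and $q=z^{1+\dim K}$. Let $R(z)$ be the identity on $U\otimes U$ and $K\otimes K$, and put
$$R(z)(s\otimes x)=M_s(z)x\otimes s,\qquad R(z)(x\otimes s)=q\,s\otimes M_s(z)^{-1}x+(1-q)\,x\otimes s.$$
On each subspace (1), the substitution used in Lemma 2.2 with $g_j=M_{s_1}(z)\cdots M_{s_j}(z)$ replaces every $M_s(z)$ by the identity. What remains is the action of the standard rank 2 Hecke solution on the patterns of letters and vectors. Hence $R(z)$ satisfies the braid equation and $(R(z)-1)(R(z)+q)=0$. Since $qM_s(z)^{-1}\to0$, we have $R(z)\to R_M$ as $z\to0$.

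## 3. Failure of finite determination

We now use families in which exactly one matrix is singular. Write vectors of $K=\mathbb C^d$ as columns and linear forms as rows.

**Lemma 3.1.** *Let $b\in\Sigma$. Suppose that $M_s$ is invertible for $s\ne b$, and that $M_b=vu$ with a nonzero column $v$ and a nonzero row $u$. If $w$ does not contain $b$, then $\operatorname{rk}M_w=d$. If $w$ contains $b$, then $\operatorname{rk}M_w\le1$. In the latter case $M_w=0$ if and only if $w$ has a block of consecutive letters $bzb$, where $z$ is a possibly empty word without $b$ and $uM_zv=0$.*

*Proof.* The first assertion is clear. Otherwise write $w=z_0bz_1b\cdots bz_k$ with $k\ge1$, where the words $z_i$ do not contain $b$. Then
$$M_w=\prod_{i=1}^{k-1}(uM_{z_i}v)\cdot(M_{z_0}v)(uM_{z_k}).$$
The column $M_{z_0}v$ and the row $uM_{z_k}$ are both nonzero. ∎

**Theorem 3.2.** *For each $N\ge4$ there is an affine line $\{R_\lambda\mid\lambda\in\mathbb C\}$ of idempotent Yang–Baxter operators of rank $N$ with the following properties. If $\lambda$ is not a nonnegative integer, then $R_\lambda$ is $\infty$-equivalent to $R_{-1}$. If $\lambda$ is a nonnegative integer, then $R_\lambda$ is $(\lambda+3)$-equivalent, but not $(\lambda+4)$-equivalent, to $R_{-1}$.*

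*Proof.* Take $K=\mathbb C^2$ and a set $\Sigma$ of $N-2$ letters containing $a$ and $b$. Put
$$M^\lambda_a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad M^\lambda_b=\begin{pmatrix}0&0\\1&-\lambda\end{pmatrix},$$
and $M^\lambda_s=\mathrm{Id}$ for the other letters. Let $R_\lambda=R_{M^\lambda}$. By Lemma 2.1 this is an idempotent Yang–Baxter operator of rank $N$, and it depends affinely on $\lambda$.

We have $M^\lambda_b=vu$ with $v=(0,1)^T$ and $u=(1,-\lambda)$. If a word $z$ without $b$ contains $a$ exactly $j$ times, then
$$uM^\lambda_zv=j-\lambda.$$

Suppose that $\lambda$ is not a nonnegative integer, as is the case for $\lambda=-1$. By Lemma 3.1, $\operatorname{rk}M^\lambda_w$ equals $1$ if $w$ contains $b$ and equals $2$ otherwise. So $R_\lambda$ and $R_{-1}$ are $\infty$-equivalent by Proposition 2.4.

Suppose now that $\lambda$ is a nonnegative integer. Then $\operatorname{rk}M^\lambda_w$ is at most the corresponding number for the parameter $-1$. The shortest word for which the inequality is strict is $ba^\lambda b$, of length $\lambda+2$. By Corollary 2.6 the two operators are $m$-equivalent exactly when $m-2<\lambda+2$. ∎

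An instance of the *Post correspondence problem with five pairs* consists of two monoid homomorphisms
$$g,h:\{a_1,\dots,a_5\}^*\to\{1,2\}^*.$$
A *solution* is a nonempty word $z$ with $g(z)=h(z)$. Neary [12] proved that no algorithm decides whether an instance has a solution. The restriction to a target alphabet of two symbols is harmless, since every finitely generated free monoid embeds effectively in $\{1,2\}^*$.

**Theorem 3.3.** *For each $N\ge9$ there is an idempotent Yang–Baxter operator $S$ of rank $N$ with integer entries for which the following problem is undecidable: given an idempotent Yang–Baxter operator $R$ of rank $N$ with integer entries, determine whether $R$ is $\infty$-equivalent to $S$.*

*Proof.* For $x\in\{1,2\}^*$ let $\nu(x)$ be the integer with ternary expansion $x$, the empty word giving $0$. The map $\nu$ is injective, and $\nu(xx')=3^{|x'|}\nu(x)+\nu(x')$. Following Paterson [13], put
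$$G(x,y)=\begin{pmatrix}3^{|x|}&0&0\\0&3^{|y|}&0\\\nu(x)&\nu(y)&1\end{pmatrix}.$$
These matrices are invertible, and $G(x,y)G(x',y')=G(xx',yy')$. For $u=(0,0,1)$ and $v=(1,-1,0)^T$ we have
$$uG(x,y)v=\nu(x)-\nu(y).$$

Take $K=\mathbb C^3$. Let $\Sigma$ consist of $a_1,\dots,a_5,b$ and $N-9$ additional letters. To an instance $(g,h)$ attach the family
$$M_{a_i}=G\bigl(g(a_i),h(a_i)\bigr),\qquad M_b=vu,$$
with $M_s=\mathrm{Id}$ for the additional letters. The operator $R_M$ has rank $N$, and its entries are integers computable from the instance.

Let $z$ be a word without $b$, and let $\bar z$ be obtained from it by deleting the additional letters. Then $uM_zv=0$ if and only if $g(\bar z)=h(\bar z)$. This means that $\bar z$ is either empty or a solution.

Let $M'$ be the family attached to the instance with $g(a_i)=1$ and $h(a_i)=2$ for all $i$. This instance has no solution. Put $S=R_{M'}$.

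By Lemma 3.1 we have $\operatorname{rk}M_w\le\operatorname{rk}M'_w$ for every instance and every word $w$. If the instance has no solution, equality holds for all $w$. If $z$ is a solution, then $M_{bzb}=0$ while $M'_{bzb}\ne0$. By Corollary 2.6, $R_M$ is $\infty$-equivalent to $S$ if and only if the instance has no solution. An algorithm for the stated problem would thus contradict Neary's theorem. ∎

## 4. Bounds for invertible operators

Let $\Gamma$ be a finite simple graph, and let $V$ have the vertices of $\Gamma$ as an orthonormal basis. Put $q_{xy}=\sqrt{-1}$ if the vertices $x,y$ are adjacent, and $q_{xy}=1$ otherwise. The formula
$$R_\Gamma(x\otimes y)=q_{xy}\,y\otimes x$$
defines a unitary operator. It satisfies the braid equation, since both sides send $x\otimes y\otimes z$ to $q_{xy}q_{xz}q_{yz}\,z\otimes y\otimes x$.

For a braid $\beta$ let $L(\beta)$ be the graph whose vertices are the components of the closure of $\beta$, two components being adjacent when their linking number is odd. Write $e(F)$ for the number of edges of a graph $F$, and $\hom(F,\Gamma)$ for the number of graph homomorphisms $F\to\Gamma$.

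**Lemma 4.1.** *For each braid $\beta$ on $n$ strands,*
$$\operatorname{tr}\rho_n^{R_\Gamma}(\beta)=\sum_F(-2)^{e(F)}\hom(F,\Gamma),$$
*where $F$ runs over the subgraphs of $L(\beta)$ containing all its vertices.*

*Proof.* A basis tensor colours the strands by vertices of $\Gamma$. It contributes to the trace exactly when the colouring is constant on each component of the closure. Let $f$ be the resulting colouring of the components.

A crossing of strands with colours $x,y$ contributes the factor $q_{xy}^{\pm1}$, according to its sign. Crossings within a component contribute $1$. The signed number of crossings between two different components is twice their linking number. Hence $f$ contributes
$$\prod_{\{c,c'\}}\bigl(1-2\varepsilon_{f(c)f(c')}\bigr),$$
where the product is over the edges of $L(\beta)$ and $(\varepsilon_{xy})$ is the adjacency matrix of $\Gamma$. Expand the product and sum over $f$. ∎

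We apply this to the standard pair of locally indistinguishable graphs, a long cycle and two short ones.

**Theorem 4.2.** *Let $N\ge6$ and $k=\lfloor N/2\rfloor$. There are two unitary Yang–Baxter operators of rank $N$ which are $(k-1)$-equivalent but not $k$-equivalent. Hence any bound $m(N)$ valid for the unitary operators of rank $N$ satisfies $m(N)\ge\lfloor N/2\rfloor$.*

*Proof.* Let $\Gamma$ be the cycle $C_{2k}$, and let $\Gamma'$ be the disjoint union of two cycles $C_k$. If $N$ is odd, add an isolated vertex to each.

Let $F$ be a connected graph with at least one edge, and choose a base vertex. For $r\ge3$ a homomorphism $F\to C_r$ is given by the image of the base vertex together with a labelling of the oriented edges of $F$ by $\pm1$. The label must change sign when the orientation is reversed, and the sum of the labels along every simple cycle must be divisible by $r$.

If $F$ has no simple cycle of length $\ge k$, then for both $r=k$ and $r=2k$ the last condition says that all these sums are zero. Hence
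$$\hom(F,\Gamma)=\hom(F,\Gamma').\tag{3}$$
This equality also holds when $F$ is a single vertex, and both sides are multiplicative over connected components. So (3) holds for every graph $F$ without a simple cycle of length $\ge k$.

For $F=C_k$ the sum of the labels must be $0$ when $r=2k$. When $r=k$ there are two more labellings, with sums $\pm k$. Therefore
$$\hom(C_k,\Gamma')-\hom(C_k,\Gamma)=4k.$$

If $\beta$ has $n<k$ strands, then $L(\beta)$ has fewer than $k$ vertices. By (3) and Lemma 4.1 the representations $\rho_n^{R_\Gamma}$ and $\rho_n^{R_{\Gamma'}}$ have the same character. They are unitary, hence semisimple, hence isomorphic.

On $k$ strands, let $\beta$ be the product of the standard pure braid generators corresponding to the pairs $\{1,2\},\{2,3\},\dots,\{k-1,k\},\{1,k\}$. Then $L(\beta)=C_k$, and all its proper subgraphs are forests. By Lemma 4.1 the two traces of $\beta$ differ by $4k(-2)^k\ne0$. ∎

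We finish by comparing Theorem 3.2 with the case of *Hecke symmetries*, the solutions satisfying $(R-q)(R+1)=0$ with $q\ne0$. The negatives of our idempotent operators satisfy the same relation with $q=0$.

For a Hecke symmetry $R$ let $\mathbb S(V,R)$ and $\Lambda(V,R)$ be the quotients of the tensor algebra of $V$ by the ideals generated by $\operatorname{Im}(R-q)$ and $\operatorname{Ker}(R-q)$, respectively. Consider the following two conditions.

(a) $1+q+\dots+q^{n-1}\ne0$ for all $n>0$.

(b) $\Lambda(V,R)$ is finite dimensional, and for every $n$ each indecomposable summand of the Hecke algebra module $V^{\otimes n}$ is a summand of a module induced from the trivial representation of a parabolic subalgebra.

Under either condition, the Hilbert series of $\mathbb S(V,R)$ is a quotient of two polynomials with constant term $1$ whose degrees add up to at most $\dim V$. Moreover, for the given $q$ this series determines all the modules $V^{\otimes n}$ up to isomorphism. In case (a) this goes back to Hai [6] and Davydov [2]. Both cases are contained in Skryabin [14, Theorem 3.8, Corollaries 3.9 and 4.6, Theorem 6.1(i)]. These results give an explicit bound.

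**Proposition 4.3.** *Let $R,S$ be Hecke symmetries on spaces of dimension $N$ with the same parameter $q\ne0$. Suppose that (a) holds, or that both satisfy (b). If $R$ and $S$ are $2N$-equivalent, then they are $\infty$-equivalent.*

*Proof.* The component of degree $n$ of $\mathbb S(V,R)$ is $V^{\otimes n}/\sum_i\operatorname{Im}(R_i-q)$. Its dimension depends only on the isomorphism class of $\rho_n^R$. So the two Hilbert series agree through degree $2N$.

Write them as $f_1/f_0$ and $g_1/g_0$, with polynomials of degree at most $N$. Then $f_1g_0-g_1f_0$ has degree at most $2N$ and vanishes to order at least $2N+1$ at the origin. It is therefore zero. The two series coincide, and so do the isomorphism classes of the modules. ∎

By Theorem 3.2, at $q=0$ no function of $N$ can take the place of $2N$.

## References

1. D. J. Anick, *Diophantine equations, Hilbert series, and undecidable spaces*, Ann. of Math. **122** (1985) 87–112.
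2. A. A. Davydov, *Totally positive sequences and $R$-matrix quadratic algebras*, J. Math. Sci. (New York) **100** (2000) 1871–1876.
3. R. Fröberg, T. Gulliksen and C. Löfwall, *Flat families of local, artinian algebras with an infinite number of Poincaré series*, Lecture Notes in Math., Vol. 1183, Springer, 1986, 170–191.
4. P. Gabriel, *Unzerlegbare Darstellungen I*, Manuscripta Math. **6** (1972) 71–103.
5. D. I. Gurevich, *Algebraic aspects of the quantum Yang–Baxter equation*, Leningrad Math. J. **2** (1991) 801–828.
6. P. H. Hai, *Poincaré series of quantum spaces associated to Hecke operators*, Acta Math. Vietnam. **24** (1999) 235–246.
7. V. Lebed, *Cohomology of idempotent braidings with applications to factorizable monoids*, Internat. J. Algebra Comput. **27** (2017) 421–454.
8. G. Lechner, U. Pennig and S. Wood, *Yang–Baxter representations of the infinite symmetric group*, Adv. Math. **355** (2019) 106769.
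9. S. Majid and M. Markl, *Glueing operation for $R$-matrices, quantum groups and link-invariants of Hecke type*, Math. Proc. Cambridge Philos. Soc. **119** (1996) 139–166.
10. P. P. Martin and E. C. Rowell, *Notions of equivalence among constant Yang–Baxter operators: To $\infty$-equivalence and beyond*, arXiv:2609.38290.
11. P. P. Martin, E. C. Rowell and F. Torzewska, *A categorical perspective on braid representations*, arXiv:2506.07950.
12. T. Neary, *Undecidability in binary tag systems and the Post correspondence problem for five pairs of words*, STACS 2015, LIPIcs **30** (2015) 649–661.
13. M. S. Paterson, *Unsolvability in $3\times3$ matrices*, Studies in Appl. Math. **49** (1970) 105–107.
14. S. Skryabin, *On the graded algebras associated with Hecke symmetries, II. The Hilbert series*, arXiv preprint, 2019.
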